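\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\mathrm e}
\newcommand{\re}{\operatorname{Re}}

\title{A Short Proof for Exterior Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Luo, Yang and Zhu that the power sums of orders $2,\dots,n+1$ of $n$ complex numbers of modulus at least $1$ cannot all be exponentially small. This is the negative answer to Erd\H{o}s Problem 973. One polynomial identity bounds $\sum_j z_j^2/(z_j-u)$ along a radius of the unit disk, and Montel's theorem completes the proof. As a supplement, the same identity and Jensen's inequality give the explicit lower bound $n^{-2}\exp(-5n^{1/3})$ for every $n\geq2$.
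\end{abstract}
\maketitle

\section{Introduction}

Given $z=(z_1,\dots,z_n)\in\C^n$, put
\[
 p_k=\sum_{j=1}^n z_j^k,
 \qquad
 P_n(z)=\max_{2\leq k\leq n+1}|p_k|.
\]
A question of Erd\H{o}s~\cite[p.~213]{Erdos65}, listed also in~\cite[Problem~7.3]{Hayman74} and~\cite{Bloom973}, is whether some fixed $C>1$ admits, for each $n\geq2$, a configuration with $z_1=1$, all $|z_j|\geq1$, and $P_n(z)<C^{-n}$. Tur\'an's first main theorem~\cite{Turan84} rules out $C>2\e$. Turturean, as reported in~\cite{LYZ26}, ruled out $C>1.06157\ldots$, and Luo, Yang and Zhu~\cite{LYZ26} then ruled out every $C>1$. Let $\Delta_n$ be the infimum of $P_n(z)$ subject to $|z_j|\geq1$ for all $j$, and let $\Delta_n^*$ be the infimum when $z_1=1$ is also required. We reprove their theorem in full.

\begin{theorem}[Luo, Yang and Zhu]\label{thm:main}
Let $\lambda>0$. If $n$ is large enough in terms of $\lambda$, then
\[
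 P_n(z)>\e^{-\lambda n}
\]
for all $z_1,\dots,z_n\in\C$ with $|z_j|\geq1$. Hence $\Delta_n^{1/n}\to1$ and $(\Delta_n^*)^{1/n}\to1$, and the answer to Erd\H{o}s's question is negative.
\end{theorem}

The proof in~\cite{LYZ26} first locates $p_1/n$ and then approximates $\prod_j(1-z_jt)$ and its derivative by exponentials on a disk outside the unit circle. A second proof, by Tan, Wang, Huang and Chen~\cite{TWHC26}, gives the stronger bound $P_n(z)\geq\exp(-(1+o(1))\sqrt n\log n)$. It separates the zeros from a boundary point, bounds all the higher logarithmic derivatives at that point, and applies an optimized test polynomial. None of these steps is needed for our proof of Theorem~\ref{thm:main}.

We do keep ingredients from both papers. The rotation to a point of maximum modulus comes from~\cite[Section~2.1]{TWHC26}, and identity~\eqref{eq:identity} below is a reciprocal form of the Newton identity in~\cite[Proposition~3.1]{TWHC26}. The closing appeal to normality and the identity theorem follows~\cite[Lemma~4.1]{LYZ26}. Comparing the factors of a polynomial along a radius is a classical device; see Rivlin~\cite{Rivlin60}. Everything taken from these sources is proved here.

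The simplification is that this radial comparison leads directly from the Newton identity to the normality argument. A polynomial with no zeros in the unit disk decays at most like $u^{n/2}$ along the radius that ends at its maximum. So if $P_n(z)$ is exponentially small, then
\[
 g(u)=\sum_{j=1}^n\frac{z_j^2}{z_j-u}=p_1+nu+\cdots
\]
is small on a segment of fixed length. This is incompatible with $g'(0)=n$. The uncontrolled sum $p_1$ is just the constant term of $g$, and it never has to be estimated.

Sections~\ref{sec:algebra} and~\ref{sec:conclusion} contain the whole proof. Section~\ref{sec:explicit} is a supplement that lowers the exponent $\sqrt n\log n$ of~\cite{TWHC26} to $O(n^{1/3})$.

\section{The algebraic estimate}\label{sec:algebra}

Let $\D$ be the open unit disk, and let $|z_j|\geq1$ for all $j$. Multiplying every $z_j$ by the same unimodular number does not change $P_n(z)$. After such a rotation, the maximum of $\prod_j|u-z_j|$ over $\overline\D$ is attained at $u=1$, and we then call $z$ \emph{normalized}. In that case no $z_j$ equals $1$, and
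\[
 Q(u)=\prod_{j=1}^n\frac{u-z_j}{1-z_j}=\sum_{m=0}^n a_mu^m
\]
satisfies $|Q|\leq1$ on $\overline\D$. By Cauchy's estimate, $|a_m|\leq1$ for all $m$.

\begin{lemma}\label{lem:radius}
Let $z$ be normalized, and let $g(u)=\sum_jz_j^2/(z_j-u)$. The polynomial $Qg$ satisfies $|Qg|\leq n^2P_n(z)$ on $\overline\D$, and
\begin{equation}\label{eq:radius}
 |g(u)|\leq n^2P_n(z)\,u^{-n/2}\qquad(0<u<1).
\end{equation}
\end{lemma}

\begin{proof}
Since $Q(z_j)=0$,
\[
 \frac{Q(u)}{u-z_j}=\sum_{m=1}^n a_m\frac{u^m-z_j^m}{u-z_j}
 =\sum_{\substack{k,\ell\geq0\\k+\ell<n}}a_{k+\ell+1}\,z_j^k\,u^\ell.
\]
Multiply by $z_j^2$ and sum over $j$ to get
\begin{equation}\label{eq:identity}
 -Q(u)g(u)=\sum_{\substack{k,\ell\geq0\\k+\ell<n}}a_{k+\ell+1}\,p_{k+2}\,u^\ell.
\end{equation}
There are at most $n^2$ terms, each of modulus at most $P_n(z)$ on $\overline\D$. This proves the first bound. For $0<u<1$ we have
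\[
 |u-z_j|^2=u|1-z_j|^2+(1-u)(|z_j|^2-u)\geq u|1-z_j|^2.
\]
Thus $|Q(u)|\geq u^{n/2}$, and~\eqref{eq:radius} follows.
\end{proof}

\section{Normality and the conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that for infinitely many $n$ some configuration, which we may take normalized, has $P_n(z)\leq\e^{-\lambda n}$. Write $g_n$ for its function $g$. By~\eqref{eq:radius}, $g_n\to0$ on the interval $I=(\e^{-\lambda},1)$. The functions
\[
 f_n(u)=\frac{g_n(u)-g_n(0)}{n}=\frac1n\sum_{j=1}^n\frac{u}{1-u/z_j}
\]
are holomorphic in $\D$, with $|f_n(u)|\leq1/(1-|u|)$ and $f_n'(0)=1$. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic $f$ with $f'(0)=1$. For $u,v\in I$, however,
\[
 f(u)-f(v)=\lim\frac{g_n(u)-g_n(v)}{n}=0.
\]
So $f$ is constant on $I$, and by the identity theorem it is constant on $\D$. This contradicts $f'(0)=1$ and proves the first assertion.

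The configuration $(1,\dots,1)$ shows that $\Delta_n^*\leq n$. Hence $\e^{-\lambda n}\leq\Delta_n\leq\Delta_n^*\leq n$ for each $\lambda>0$ and all large $n$, which gives both limits. The choice $\lambda=\log C$ excludes any $C>1$ in Erd\H{o}s's question.
\end{proof}

\section{Jensen's inequality and an explicit bound}\label{sec:explicit}

Working on an arc instead of a radius makes the result effective. The number $y$ and the integrating factor below are adapted from~\cite[Sections~2.1--2.2]{TWHC26}. The principle that a bounded analytic function with a large value at $0$ cannot be too small on an arc is familiar from Borwein and Erd\'elyi~\cite{BE97}. The same balance of exponents, leading to $n^{1/3}$, occurs in trace reconstruction~\cite{DOS17,NP17}.

\begin{proposition}\label{prop:explicit}
If $n\geq2$ and $|z_j|\geq1$ for all $j$, then $P_n(z)>n^{-2}\exp(-5n^{1/3})$.
\end{proposition}

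\begin{proof}
Take $z$ normalized, put $s=n^{1/3}$, and suppose that $n^2P_n(z)\leq\e^{-5s}$. Let
\[
 h(u)=\sum_{j=1}^n\frac1{1-u/z_j}=n-\frac{uQ'(u)}{Q(u)},
 \qquad y=h(1)=n-Q'(1).
\]
Since $\re\frac1{1-w}\geq\frac12$ for $w\in\overline\D\setminus\{1\}$, we have $\re h\geq n/2$ on $\overline\D$ away from the $z_j$. Since $\re Q$ is maximal on $\overline\D$ at $1$, its tangential and radial derivatives there show that $Q'(1)$ is real and nonnegative. Thus $n/2\leq y\leq n$. The rational function
\[
 \varphi(u)=u-\frac{y}{h(u)}
\]
therefore has no pole in $\overline\D$, satisfies $|\varphi|\leq3$ there, and has $|\varphi(0)|=y/n\geq1/2$.

We show that $\varphi$ is small on the arc $J=\{\e^{i\theta}:|\theta|\leq2/s\}$. Because $g=p_1+uh$, the polynomial $E=Q\cdot(g-g(1))$ can be written as
\[
 E=Qh\varphi=(nu-y)Q-u^2Q'.
\]
Lemma~\ref{lem:radius} and $Q(1)=1$ give $|E|\leq2\e^{-5s}$ on $\overline\D$. The function $\psi(u)=u^{-n}\e^{y(1-1/u)}Q(u)$ satisfies
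\[
 \psi(1)=1,\qquad \psi'(u)=-u^{-n-2}\e^{y(1-1/u)}E(u).
\]
On $J$ we have $|\e^{y(1-1/u)}|=\e^{y(1-\cos\theta)}\leq\e^{n\theta^2/2}\leq\e^{2s}$. Integrating from $1$ along $J$, over a length at most $2$, we find $|\psi-1|\leq4\e^{-3s}<1/3$. It follows that $|Q|\geq\frac23\e^{-2s}$ on $J$, and so
\[
 |\varphi|=\frac{|E|}{|Q|\,|h|}\leq\frac6n\,\e^{-3s}\leq3\e^{-3s}
 \qquad\text{on }J.
\]
The arc $J$ is a fraction $2/(\pi s)$ of the unit circle. Jensen's inequality now yields
\[
 -\log6\leq\log\frac{|\varphi(0)|}3
 \leq\frac1{2\pi}\int_{-\pi}^{\pi}\log\frac{|\varphi(\e^{i\theta})|}3\,d\theta
 \leq-3s\cdot\frac2{\pi s}=-\frac6\pi.
\]
This is false, since $\log6<1.8<6/\pi$.
\end{proof}

\begin{remark}
We do not know whether the exponent $1/3$ can be lowered. The question raised in~\cite{LYZ26,TWHC26}, whether $\Delta_n$ stays bounded away from zero, is not decided by these arguments.
\end{remark}

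\section*{Disclosure of automated assistance}
The arguments and the text of this note were produced by an AI system. They rely on no machine computation, and they have been neither formally verified nor independently refereed.

\end{document}
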